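\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\IndBan}{\mathcal{I}nd(\mathcal{B}an)}
\newcommand{\Shv}{\mathcal{S}hv}
\newcommand{\Mod}{\mathcal{M}od}
\newcommand{\Sol}{\mathcal{S}ol}
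\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\shom}{\mathcal{H}om}
\newcommand{\rhom}{R\mathcal{H}om}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Rlim}{\mathrm{R}\!\varprojlim}
\newcommand{\hten}{\mathbin{\hat{\otimes}}}
\newcommand{\hbx}{\mathbin{\hat{\boxtimes}}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\IB}{IB}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[A Riemann--Hilbert correspondence for Fr\'echet $\D^\infty$-modules]
{A Topological Riemann--Hilbert Correspondence for Fr\'echet $\D^\infty$-Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Prosmans and Schneiders showed that a perfect complex of
$\D^\infty$-modules is determined by its solution complex, viewed as a
complex of sheaves of ind-Banach spaces. We remove the finiteness
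hypothesis from this theorem and turn it into an equivalence of
categories. We work with arbitrary Fr\'echet $\D^\infty$-modules
satisfying Cartan's Theorem~B. Their bounded derived category is shown to
be equivalent, through the de Rham functor, to that of the sheaves of
Fr\'echet spaces satisfying Theorem~B. We then extend the solution functor
to these modules and prove that the reconstruction formula holds if and
only if their sections are totally reflexive. On the whole range where the
formula holds, the solution functor is an anti-equivalence onto a category
which depends only on the underlying topological space. As an algebraic
consequence, we obtain a syzygy theorem: bounded pseudo-coherent complexes
of $\D^\infty$-modules are perfect.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Let $X$ be a complex manifold of pure dimension $n\geq1$ with a countable
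basis. The holomorphic solutions of a linear differential system on $X$
form a complex of sheaves, and one may ask how much of the system this
complex remembers. A regular holonomic system is remembered entirely, by
the Riemann--Hilbert correspondence of Kashiwara~\cite{Kas} and
Mebkhout~\cite{Meb}. Prosmans and Schneiders found that holonomicity is not
needed if one uses the ring $\D^\infty_X$ of operators of infinite order
and retains the topology of the solutions. They regard $\O_X$ as a sheaf
$\IB(\O_X)$ with values in the category $\IndBan$ of ind-Banach spaces, and
attach to a complex $\cM$ of $\D_X^\infty$-modules the topologized solution
complex
$$
S(\cM)=\mathrm{R}\cL_{\tilde I(\D^\infty_X)}(\tilde I(\cM),\IB(\O_X)).
$$
Here $\cL$ is the internal Hom, and $\tilde I$ views a vector space as the
inductive system of its finite dimensional subspaces. Their main theorem
\cite[Theorem~7.3]{PS} says that, if $\cM$ is \emph{perfect}, then
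$$
\cM\simeq\rhom(S(\cM),\IB(\O_X)),
$$
and that $S$ is fully faithful on the category
$D^b_{pf}(\Mod(\D^\infty_X))$ of perfect complexes.

Our purpose is to dispense with perfectness. Some hypothesis has to take
its place, since the formula is false for general modules
(Remark~\ref{rem:counter}). We consider sheaves of Fr\'echet spaces with no
higher cohomology on Stein open sets, which we call \emph{Cartan sheaves},
and \emph{Cartan modules}, which are Cartan sheaves with a continuous
action of $\D^\infty_X$. No finiteness, nuclearity or growth condition is
imposed. Write $D^b_{\Fr}(X)$ and $D^b_{\Fr}(\D^\infty_X)$ for the
corresponding derived categories. We first prove that the de Rham functor
$$
\DR:D^b_{\Fr}(\D^\infty_X)\to D^b_{\Fr}(X)
$$
is an equivalence (Theorem~\ref{thm:dr}). We then extend $S$ from perfect
complexes to a functor
$$
\Sol:D^b_{\Fr}(\D^\infty_X)^{\op}\to D^b(\Shv(X;\IndBan))
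$$
and determine exactly when the reconstruction formula holds. For a
Fr\'echet space $E$, let $E^*$ be its dual viewed as an ind-Banach space.
Call a bounded complex $E$ of Fr\'echet spaces \emph{totally reflexive} if
$E\simeq\RHom(E^*,\C)$. For a single space, this turns out to be the
classical notion: all separated quotients are reflexive. It holds in
particular for nuclear and for Schwartz spaces. We show that
\begin{equation}\tag{*}
\cM\xrightarrow{\ \sim\ }\rhom(\Sol(\cM),\IB(\O_X))
\end{equation}
\emph{if and only if} $\cM(U)$ is totally reflexive for every Stein open
set $U$ (Theorem~\ref{thm:rec}). Moreover, $\Sol$ is an anti-equivalence
from the category of all complexes satisfying (*) onto the category of
those $G\in D^b(\Shv(X;\IndBan))$ for which $\RG_c(U,G)$ is the dual of a
totally reflexive complex for every open set $U$ (Theorem~\ref{thm:rh}).
The embedding of \cite{PS} is the restriction of this anti-equivalence to a
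proper subcategory (Proposition~\ref{prp:perfect}).

Let us situate these results. The proof in \cite{PS} rests on the
isomorphism $\D_X^\infty\simeq\rhom(\IB(\O_X),\IB(\O_X))$, whose degree zero
part is due to Ishimura~\cite{Ish}, and on a reduction to free modules of
finite rank. No such reduction is available here. The duality theorem
behind that isomorphism has been simplified by Burns~\cite{Bur}. In rigid
analytic geometry, Wiersig~\cite{Wie} has built a fully faithful solution
functor on coadmissible modules, and Soor~\cite{Soo} has embedded these
modules in the quasi-coherent sheaves on an analytic stack. Both results
concern modules which are finitely generated at each Banach level. Over
$\C$, the closest result we know is Scholze's identification of the
analytic de Rham stack with the Betti stack~\cite{Sz1,Sz2}. It shows that
sheaves of condensed vector spaces may be viewed as a special kind of
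$\D$-modules, and our Proposition~\ref{prp:drpsi} is a Fr\'echet counterpart
of this fact. What we add on the covariant side is that \emph{every} Cartan
module is of this special kind. The Koszul argument used for this is
modelled on Taylor's functional calculus~\cite{Tay}. The use of Fr\'echet
sheaves satisfying Theorem~B as a substitute for coherent sheaves goes back
to Ramis and Ruget~\cite{RR}; see also~\cite{EP}.

We now fix our notation and list the results we borrow. The complete
projective tensor product is denoted by $\hten$, and FN stands for nuclear
Fr\'echet. Algebraically exact complexes of Fr\'echet spaces are strictly
exact. For $P$ an FN space and $E$ a Fr\'echet space, $P\hten E$ is exact
in each variable and commutes with countable products~\cite{Gro}. We write
$\O(U,E)=\O_X(U)\hten E$ for the space of $E$-valued holomorphic functions,
$\Omega^p(U,E)$ for $E$-valued holomorphic $p$-forms, and
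$\Omega_X=\Omega_X^n$.

Let $\cE$ be the left heart of $\IndBan$. By \cite{Sch}, it is an abelian
category, and replacing $\IndBan$ by $\cE$ changes neither the derived
category nor the derived category of sheaves. The spaces $l^1(I)$ are
projective generators of $\cE$. The functors $h_I=\Hom(l^1(I),\cdot)$
commute with limits and colimits and detect exactness. They commute with
stalks, with $\RG$ and with $\RG_c$, so statements about these operations
may be checked on ordinary sheaves. A sheaf $G$ with values in $\cE$ is
called c-soft if all the $h_I(G)$ are. For a locally convex space $E$,
$\IB(E)$ is the inductive system of the Banach spaces defined by its
absolutely convex bounded sets. We use the following facts from \cite{PS},
numbered as in the arXiv version. In them, $P$ is an FN space with strong
dual $P'_b$, and $V$ is a Stein open subset of $X$.
\begin{itemize}
\item[(P1)] $\RG(V,\IB(\O_X))\simeq\IB(\O_X(V))$ (Theorem~3.5).
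\item[(P2)] $\RHom(\IB(P'_b),\IB(F))\simeq\Hom(P'_b,F)\simeq P\hten F$ for
any Fr\'echet space $F$ (Propositions~1.5 and~2.12).
\item[(P3)] $\IB(P'_b)$ is a countable filtering inductive limit of copies
of $l^1$. Hence it is flat and has projective dimension at most $1$
(Remark~2.16, Lemma~2.17, Proposition~2.19).
\item[(P4)] If $K\subset V$ is compact and holomorphically convex, the Serre
pairing gives $\RG_K(V,\IB(\O_X))[n]\simeq\IB(\Omega_X(K)'_b)$
(Corollary~6.4).
\end{itemize}

The paper is arranged as follows.

Section~1 introduces Cartan sheaves. It contains a K\"unneth formula and a
lemma which allows us to check isomorphisms of functors without regard to
topologies.

In Section~2, we construct a quasi-inverse $\Psi$ of $\DR$ from a \v Cech
resolution of the diagonal. The main step is to identify $\Psi\DR(\cM)$
locally with the Koszul complex of the operators $\partial_i-\xi_i$ acting
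on a space of $\cM$-valued entire functions of $\xi$. Continuity of the
action of $\D^\infty_X$ is what makes the substitution
$\xi\mapsto\xi+\partial$ converge.

Section~3 is functional analytic. We characterize the totally reflexive
spaces and prove that $E\mapsto E^*$ is fully faithful on totally reflexive
complexes of diagrams.

In Section~4, we define $\Sol(\cM)$ and compute its sections with compact
support.

Section~5 contains the main theorems, the comparison with $S$, and examples
showing the need for our hypotheses.

In Section~6, we return to modules without topology. We prove that a
$\D^\infty_X$-module having locally a finite free presentation of length
$m$ is perfect, where $m$ depends only on $n$.

\section{Cartan sheaves}

For a Fr\'echet space $E$, let $A(E)$ be the Fr\'echet space of the series
$\sum_{\alpha\in\N^n}e_\alpha\xi^\alpha$, $e_\alpha\in E$, such that
$$
\sum_\alpha\alpha!\,R^{|\alpha|}p(e_\alpha)<+\infty
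$$
for all $R>0$ and all continuous semi-norms $p$ of $E$. We have
$A(E)=A(\C)\hten E$. If $U$ lies in a chart, writing operators as
$\sum a_\alpha\partial^\alpha$ identifies $\D_X^\infty(U)$ with
$A(\O_X(U))$; see \cite{SKK}. This makes $\D_X^\infty(U)$ an FN algebra in
which the operators of finite order are dense. Its topology does not depend
on the chart, by the closed graph theorem.

\begin{definition}
A \emph{Cartan sheaf} is a sheaf $F$ of vector spaces on $X$, with
Fr\'echet topologies on the $F(U)$ making the restrictions continuous, such
that $H^k(U,F)=0$ for $k>0$ and $U$ Stein. A \emph{Cartan module} is a
Cartan sheaf $\cM$ with a structure of left $\D^\infty_X$-module such that
$$
\D_X^\infty(U)\times\cM(U)\to\cM(U)
$$
is continuous whenever $U$ lies in a chart. Morphisms are required to be
continuous on sections. We denote by $D^b_{\Fr}(X)$ and
$D^b_{\Fr}(\D^\infty_X)$ the homotopy categories of bounded complexes of
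these objects, localized at the morphisms which are quasi-isomorphisms of
complexes of sheaves.
\end{definition}

\begin{remark}\label{rem:cartan}
(1) A complex of Cartan sheaves which is bounded below is exact if and only
if its sections on every Stein open set form an exact complex.

(2) Stein open sets are stable under finite intersections. By the theorems
of Leray and Cartan \cite[II.5]{God}, a sheaf of Fr\'echet spaces is
therefore a Cartan sheaf if and only if the augmented \v Cech complex of
every countable Stein covering of a Stein open set is exact.

It follows that countable products of Cartan sheaves are Cartan sheaves.
For $U$ Stein and $E$ Fr\'echet, it follows also that
$$
\O_U^E:W\mapsto\O(W\cap U,E)
$$
is a Cartan module, and that $\D_X^\infty$ is a Cartan module when $X$ is
open in $\C^n$. Finally, the functor $c_0$ of null sequences is exact on
Fr\'echet spaces and commutes with countable products. So
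$c_0F:W\mapsto c_0(F(W))$ is a Cartan sheaf or module if $F$ is.

(3) On a Stein open set, $\Omega_X^p$ is a direct summand of some $\O_X^r$.
Hence, for a Cartan module $\cM$, the de Rham complex
$$
\DR(\cM)=\Omega_X^\bullet\otimes_{\O_X}\cM,
$$
placed in degrees $0,\dots,n$, consists of Cartan sheaves. It defines a
functor from $D^b_{\Fr}(\D^\infty_X)$ to $D^b_{\Fr}(X)$.
\end{remark}

\begin{lemma}\label{lem:cover}
There is an integer $d$, depending only on $n$, with the following
property. Any open covering of an open subset of $X$ (resp.\ $X\times X$)
is refined by a countable covering in which no point belongs to more than
$d$ members, and whose members are coordinate polydiscs (resp.\ products of
two such polydiscs).
\end{lemma}

\begin{proof}
Take a triangulation of $X$ fine enough for the stars to lie in charts. The
open stars, in the barycentric subdivision, of the barycenters of the
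$k$-simplices are pairwise disjoint. Letting $k$ run from $0$ to $2n$, we
are reduced to an open subset $Y$ of $\C^n$ or $\C^{2n}$.

Let $B(y,r)$ be the polydisc of center $y$ and radius $r$. Let $r(y)$ be
the supremum of the $r\leq1$ such that $B(y,r)$ lies in a member of the
covering. This function is positive and $1$-Lipschitz on $Y$. Choose a
maximal family of points $y_i$ such that the $B(y_i,r(y_i)/10)$ are
disjoint. By maximality, the $B(y_i,r(y_i)/2)$ cover $Y$. For those which
contain a given $y$, we have $2r(y)/3\leq r(y_i)\leq2r(y)$. Comparing
volumes bounds their number.
\end{proof}

Let $F$ be a Cartan sheaf on $X$ and let $Z$ be a complex manifold with a
countable basis. We denote by $\O_Z\hbx F$ the sheaf on $Z\times X$
associated to the presheaf $U\times V\mapsto\O(U,F(V))$. The next result is
a variant of a classical K\"unneth formula (cf.~\cite{Kau}).

\begin{proposition}\label{prp:kunneth}
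For Stein open sets $U\subset Z$ and $V\subset X$, we have
$$
\O(U,F(V))\simeq\RG(U\times V,\O_Z\hbx F).
$$
\end{proposition}

\begin{proof}
Let $K\subset U$ and $L\subset V$ be holomorphically convex compact sets.
The cohomology of $\O_Z\hbx F$ on $K\times L$ is the inductive limit of the
\v Cech cohomologies of the presheaf, taken over the families of open sets
covering $K\times L$ \cite[II.4.11 and II.5.10]{God}. Cofinal among these
are the products $\mathfrak U\times\mathfrak V$ of finite families of Stein
open sets whose unions $U'$ and $V'$ are Stein. The \v Cech complex of
$\mathfrak U\times\mathfrak V$ is the diagonal of the bicosimplicial space
$C^\bullet(\mathfrak U,\O_Z)\hten C^\bullet(\mathfrak V,F)$. By the
Eilenberg--Zilber theorem and the exactness of $\hten$, it is a resolution
of $\O(U',F(V'))$. Thus
$$
\RG(K\times L,\O_Z\hbx F)\simeq\varinjlim_{U'\supset K,\,V'\supset L}\O(U',F(V')).
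$$

Exhaust $U$ and $V$ by such compact sets $K_j$ and $L_j$, with Stein open
sets $K_j\subset U_j\subset K_{j+1}$ and $L_j\subset V_j\subset L_{j+1}$.
Interlacing the two projective systems gives
$$
\RG(U\times V,\O_Z\hbx F)\simeq\Rlim_j\O_Z(U_j)\hten F(V_j)
\simeq\Rlim_i\Rlim_j\O_Z(U_i)\hten F(V_j).
$$
Since $F$ is a Cartan sheaf, the telescope sequence
$$
0\to F(V)\to\prod_jF(V_j)\to\prod_jF(V_j)\to0
$$
is exact, and so is the analogous sequence for $\O_Z$. Tensoring these
sequences computes the double limit as $\O_Z(U)\hten F(V)$.
\end{proof}

\begin{lemma}\label{lem:auto}
Let $T$ be an additive functor sending Cartan sheaves (resp.\ modules) to
complexes of such objects lying in a fixed finite range of degrees. Assume
that the coordinate projections identify $T(c_0F)$ with $c_0T(F)$, that
$\cH^kT(F)=0$ for $k\neq0$, and that there is an isomorphism
$\cH^0T(F)\simeq F$ of sheaves of vector spaces (resp.\ of $\D_X$-modules)
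which is functorial in $F$. Then $T$ induces an endofunctor of
$D^b_{\Fr}(X)$ (resp.\ $D^b_{\Fr}(\D^\infty_X)$) isomorphic to the
identity.
\end{lemma}

\begin{proof}
The sheaf $Z(F)=\ker(T^0(F)\to T^1(F))$ is a sheaf of Fr\'echet spaces, and
we have a bounded exact sequence
$$
\cdots\to T^{-1}(F)\to Z(F)\xrightarrow{\ \pi\ }F\to0.
$$
All its other terms have no higher cohomology on Stein open sets, so the
same holds for $Z(F)$.

We claim that $\pi$ is continuous. A null sequence $(z_j)$ of $Z(F)(W)$ is
a section $z$ of $Z(c_0F)$. By functoriality, the components of
$\pi(z)\in c_0(F(W))$ are the $\pi(z_j)$. So $\pi(z_j)\to0$, which proves
the claim. In the case of modules, $\pi$ is then $\D_X^\infty$-linear by
density.

We thus have functorial quasi-isomorphisms
$T(F)\leftarrow\tau^{\leq0}T(F)\to F$ of complexes of Cartan sheaves
(resp.\ modules). It remains to apply them to each term of a bounded
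complex and to take total complexes.
\end{proof}

\section{An inverse for the de Rham functor}

Let $\Delta\subset X\times X$ be the diagonal and $\delta:X\to X\times X$
the diagonal embedding. Apply Lemma~\ref{lem:cover} to $X\times X$ and to
$X\times X\setminus\Delta$, and put the two coverings together. We get a
countable covering $(U_i\times V_i)_{i\in\Lambda}$ of $X\times X$ by
products of coordinate polydiscs, and a subset $\Lambda'\subset\Lambda$
such that
$$
\bigcup_{i\in\Lambda'}U_i\times V_i=X\times X\setminus\Delta.
$$
For a finite set $\sigma\subset\Lambda$, put
$U_\sigma=\bigcap_{i\in\sigma}U_i$ and $V_\sigma=\bigcap_{i\in\sigma}V_i$.
Let $\Sigma$ be the set of those $\sigma\not\subset\Lambda'$ for which
$U_\sigma\times V_\sigma\neq\emptyset$, ordered by inclusion. It is
countable, and $|\sigma|\leq2d$ for $\sigma\in\Sigma$. We order $\Lambda$ in
order to form alternating \v Cech complexes.

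\begin{definition}
A \emph{system} is a functor $\sigma\mapsto E_\sigma$ from $\Sigma$ to
Fr\'echet spaces. For a system $E$, let $\psi(E)$ be the bounded complex of
Cartan modules with
$$
\psi(E)^p=\prod_{\sigma\in\Sigma,\ |\sigma|=p+1}\O_{U_\sigma}^{E_\sigma}
$$
and the \v Cech differential, the faces contained in $\Lambda'$ being
omitted. We extend $\psi$ to complexes by taking total complexes. For a
bounded complex $F$ of Cartan sheaves, we set
$$
\Psi(F)=\psi\bigl((F(V_\sigma))_{\sigma\in\Sigma}\bigr)[2n].
$$
\end{definition}

Both $\psi$ and $\Psi$ preserve quasi-isomorphisms. For $W$ Stein and $F$ a
Cartan sheaf, Proposition~\ref{prp:kunneth} shows that $\Psi(F)(W)[-2n]$ is
the relative \v Cech complex of $\O_X\hbx F$ for an acyclic covering of the
pair $(W\times X,\,W\times X\setminus\Delta)$. Leray's theorem gives a
functorial isomorphism
\begin{equation}\label{eq:psi}
\Psi(F)\simeq\delta^{-1}\RG_\Delta(\O_X\hbx F)[2n]
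\end{equation}
of complexes of $\D_X$-modules, where $\D_X$ acts on the first factor.

\begin{proposition}\label{prp:drpsi}
We have $\DR\circ\Psi\simeq\id$ on $D^b_{\Fr}(X)$.
\end{proposition}

\begin{proof}
Let $F$ be a Cartan sheaf and let $q_2$ be the second projection of
$X\times X$. By the Poincar\'e lemma for vector valued forms, the de Rham
complex $\Omega_X^\bullet\hbx F$ in the first variable is a resolution of
$q_2^{-1}F$. Its terms are acyclic on the sets used in \eqref{eq:psi},
since the $U_i$ lie in charts. So, as complexes of sheaves of vector spaces
and functorially in $F$,
$$
\DR\Psi(F)\simeq\delta^{-1}\RG_\Delta(q_2^{-1}F)[2n]
\simeq\delta^!q_2^!F\simeq F.
$$
The functor $\DR\circ\Psi$ commutes with $c_0$, and Lemma~\ref{lem:auto}
applies.
\end{proof}

\begin{lemma}\label{lem:koszul}
Let $T_1,\dots,T_n$ be commuting endomorphisms of a Fr\'echet space $E$.
Assume that for each continuous semi-norm $p$ there are a continuous
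semi-norm $q$ and $C>0$ such that
\begin{equation}\label{eq:growth}
p(T^\alpha e)\leq\alpha!\,C^{|\alpha|}q(e)\qquad(\alpha\in\N^n,\ e\in E).
\end{equation}
Then the Koszul complex of the operators $T_i-\xi_i$ on $A(E)$ is exact
except in top degree, and the constant series map isomorphically onto its
top cohomology.
\end{lemma}

\begin{proof}
For $T=0$ this is clear, because division by $\xi_i$ preserves the growth
condition. In general, consider the substitution $\xi\mapsto\xi+T$,
$$
u_T\Bigl(\sum_\alpha e_\alpha\xi^\alpha\Bigr)=\sum_\beta e'_\beta\xi^\beta,
\qquad
e'_\beta=\sum_\gamma\frac{(\beta+\gamma)!}{\beta!\,\gamma!}\,T^\gamma e_{\beta+\gamma}.
$$
By \eqref{eq:growth},
$$
\sum_\beta\beta!\,R^{|\beta|}p(e'_\beta)
\leq\sum_{\beta,\gamma}(\beta+\gamma)!\,R^{|\beta|}C^{|\gamma|}q(e_{\beta+\gamma})
\leq\sum_\alpha\alpha!\,(R+C)^{|\alpha|}q(e_\alpha).
$$
So $u_T$ is a continuous endomorphism of $A(E)$. Polynomials being dense,
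it has the inverse $u_{-T}$ and satisfies
$u_T\circ(\xi_i-T_i)=\xi_i\circ u_T$. It also fixes the constants. This
reduces the lemma to the case $T=0$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $X$ be open in $\C^n$, let $\cM$ be a Cartan module, and let $(x,y)$ be
the coordinates on $X\times X$. Then $\cH^k_\Delta(\O_X\hbx\cM)=0$ for
$k\neq n$, and for each polydisc $V\subset X$ we have
$$
\Gamma(V,\delta^{-1}\cH^n_\Delta(\O_X\hbx\cM))\simeq A(\cM(V)),
$$
compatibly with restrictions. Under this isomorphism:
\begin{itemize}
\item[(a)] the class of $m/\prod_i(x_i-y_i)$ is the constant series $m$;
\item[(b)] $\partial_{x_i}$ acts as $\xi_i$, and $f(x)\in\O_X(V)$ sends a
constant series $m$ to $fm$;
\item[(c)] the endomorphism $\partial_i$ of the sheaf $\cM$ induces
$\partial_i-\xi_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $s(t,y)=(t+y,y)$, an automorphism of $\C^n\times X$. For polydiscs with
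$U'+V\subset U$, consider the continuous map
$$
\O(U)\hten\cM(V)\to\O(U')\hten\O(V)\hten\cM(V)\to\O(U')\hten\cM(V),
$$
which sends $f(x)\otimes m$ to $f(t+y)m$. These maps define a morphism
$$
s^{-1}(\O_{\C^n}\hbx\cM)\to\O_{\C^n}\hbx\cM.
$$
It is an isomorphism, whose inverse is given in the same way by $t=x-y$.
Indeed, the two composites are restriction maps on tensors with polynomial
first factor, hence everywhere by density. By the Leibniz rule, this
isomorphism transforms $\partial_{x_i}$ into $\partial_{t_i}$, $f(x)$ into
$f(t+y)$, and the operator $\partial_i$ of $\cM$ into
$\partial_i-\partial_{t_i}$.

Now $s^{-1}(\Delta)=\{0\}\times X$. By Proposition~\ref{prp:kunneth}, we may
compute $\RG_{\{0\}\times V}(\C^n\times V,\O_{\C^n}\hbx\cM)$ with the
covering of $\C^n\setminus\{0\}$ by the sets $\{t_i\neq0\}$. Laurent
expansion shows that the result is concentrated in degree $n$, where it
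consists of the series
$$
\sum_\alpha\partial_t^\alpha\Bigl(\frac1{t_1\cdots t_n}\Bigr)m_\alpha,
\qquad m_\alpha\in\cM(V),
$$
which converge on $(\C\setminus\{0\})^n$. Convergence means exactly that
$\sum m_\alpha\xi^\alpha\in A(\cM(V))$. The operator $\partial_{t_i}$
becomes $\xi_i$, and $t_i$ kills the constant series. All the assertions
follow.
\end{proof}

\begin{theorem}\label{thm:dr}
The functor $\DR:D^b_{\Fr}(\D^\infty_X)\to D^b_{\Fr}(X)$ is an equivalence
of triangulated categories, with quasi-inverse $\Psi$.
\end{theorem}

\begin{proof}
In view of Proposition~\ref{prp:drpsi}, it is enough to check the
hypotheses of Lemma~\ref{lem:auto} for $\Psi\circ\DR$. This functor
commutes with $c_0$. Let $\cM$ be a Cartan module. By \eqref{eq:psi} and
Lemma~\ref{lem:local}, $\cH^k\Psi\DR(\cM)$ is, functorially in $\cM$, the
cohomology in degree $k+n$ of the complex of $\D_X$-modules
$$
K^\bullet=\delta^{-1}\cH^n_\Delta\bigl(\O_X\hbx(\Omega_X^\bullet\otimes_{\O_X}\cM)\bigr).
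$$

A local section $m$ of $\cM$ defines a morphism
$\Omega_X\to\Omega_X\otimes_{\O_X}\cM$, and hence a morphism
$\delta^{-1}\cH^n_\Delta(\O_X\hbx\Omega_X)\to K^n$. The source is
$\D^\infty_X$, by Sato's definition of this sheaf \cite{SKK}. Let $\eta(m)$
be the class in $\cH^n(K^\bullet)$ of the image of $1\in\D_X^\infty$. The
morphism
$$
\eta:\cM\to\cH^n(K^\bullet)
$$
is functorial in $\cM$ and involves no coordinates.

In a chart, $1$ is the class of the Cauchy kernel
$c_n\,dy/\prod_i(x_i-y_i)$, where $c_n\neq0$ is a constant. By
Lemma~\ref{lem:local}, $K^\bullet(V)$ is the Koszul complex of the
$\partial_i-\xi_i$ on $A(\cM(V))$, and $\eta(m)$ is the class of the
constant series $c_nm$. Since $\xi_im$ and $\partial_im$ have the same
class, assertion (b) of that lemma shows that $\eta$ is $\D_X$-linear.

Finally, let $p$ be a continuous semi-norm of $\cM(V)$. The action being
continuous, there are a continuous semi-norm $q$, a compact set
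$L\subset V$ and $C>0$ such that
$$
p\Bigl(\sum_\alpha a_\alpha\partial^\alpha m\Bigr)
\leq q(m)\sum_\alpha\alpha!\,C^{|\alpha|}\sup_L|a_\alpha|.
$$
In particular, the operators $T_i=\partial_i$ satisfy \eqref{eq:growth}. By
Lemma~\ref{lem:koszul}, $K^\bullet$ has cohomology only in degree $n$ and
$\eta$ is an isomorphism.
\end{proof}

\section{Totally reflexive complexes}

Let $E$ be a Fr\'echet space, and let $E_k$ be the Banach spaces defined by
an increasing fundamental sequence of semi-norms. We set
$$
E^*=\IB(E'_b)=\text{``}\varinjlim_k\text{''}\,E'_k.
$$
A morphism $l^1(I)\to E^*$ is an equicontinuous family of linear forms, so
\begin{equation}\label{eq:adj}
\Hom(l^1(I),E^*)\simeq\Hom(E,l^\infty(I)).
\end{equation}
It follows that $E\mapsto E^*$ transforms countable products into direct
sums. By the Hahn--Banach theorem, it is also exact.

In this section, $\Sigma$ is either the ordered set of Section~2 or a
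single point. A \emph{dual system} is a functor $\Sigma^{\op}\to\cE$.
Systems form a quasi-abelian category and dual systems an abelian one, and
$E\mapsto E^*$ induces a contravariant functor between their bounded
derived categories.

\begin{lemma}\label{lem:resol}
Let $E$ be a bounded complex of systems. There is a quasi-isomorphism
$Q\to E^*$, where $Q$ is a complex of projective dual systems which is
bounded above, and each $Q^j_\sigma$ is a countable direct sum of spaces
$l^1(I)$. The spaces $J_\sigma=\Hom(Q_\sigma,\C)$ form a complex $J$ of
systems, bounded below, and
\begin{equation}\label{eq:adjsys}
\Hom(Q^j,F^*)\simeq\Hom(F,J^{-j})
\end{equation}
for every system $F$. In particular, the terms of $J$ are injective.
\end{lemma}

\begin{proof}
Consider the dual systems $B$ such that each $B_\sigma$ is an ind-Banach
space indexed by $\N$. They are stable under finite sums and kernels. For
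such a $B$, choose epimorphisms $P_\sigma\to B_\sigma$, where $P_\sigma$ is
a countable sum of spaces $l^1(I)$. The dual system
$\sigma'\mapsto\bigoplus_{\sigma\supset\sigma'}P_\sigma$ is projective,
belongs to the same class, and maps onto $B$. The usual descending
induction now yields $Q$.

Each $J^j_\sigma$ is a countable product of spaces $l^\infty(I)$, and the
transposed morphisms are continuous. Formula \eqref{eq:adjsys} follows from
\eqref{eq:adj}, and its left side is exact in $F$.
\end{proof}

The morphism $Q\to E^*$ corresponds to a morphism $E\to J$. For each
$\sigma$, the latter represents the canonical morphism
$E_\sigma\to\RHom(E_\sigma^*,\C)$.

\begin{definition}
A bounded complex $E$ of Fr\'echet spaces is \emph{totally reflexive} if
$E\to\RHom(E^*,\C)$ is a quasi-isomorphism of complexes of vector spaces. A
bounded complex of systems is totally reflexive if each $E_\sigma$ is. We
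denote by $\cR$ the class of the objects of $D^b(\cE)$ which are isomorphic
to $E^*$ for some totally reflexive complex $E$ of Fr\'echet spaces.
\end{definition}

\begin{proposition}\label{prp:single}
A Fr\'echet space $E$, placed in degree $0$, is totally reflexive if and
only if for each $k$ there is $l\geq k$ such that $E_l\to E_k$ is weakly
compact.
\end{proposition}

\begin{proof}
By the Hahn--Banach theorem, $\RHom(B,\C)\simeq B'$ for every Banach space
$B$. Hence $\RHom(E^*,\C)\simeq\Rlim E''_k$. The maps $E_{k+1}\to E_k$
having dense range, we also have $E\simeq\Rlim E_k$. So $E$ is totally
reflexive if and only if $\Rlim C_k=0$, where $C_k$ is the Banach space
$E''_k/E_k$. On the other hand, $E_l\to E_k$ is weakly compact if and only
if $C_l\to C_k$ vanishes. The condition is therefore sufficient.

Conversely, assume $\Rlim C_k=0$. By Palamodov's theorem (\cite{Pal}; see
\cite[\S3.2]{Wen}), the vanishing of $\varprojlim^1$ for a sequence of
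Banach spaces implies that, for each $k$, the image of some $C_l$ in $C_k$
lies in the closure of the image of $\varprojlim_jC_j$. This limit is zero
here, so $C_l\to C_k$ vanishes.
\end{proof}

\begin{remark}\label{rem:single}
These are the FS$^*$ spaces of Komatsu~\cite{Kom}. They include all
Fr\'echet--Schwartz spaces, hence all FN spaces, and all reflexive Banach
spaces. By \cite{DFJP} and \cite{Val}, they are exactly the Fr\'echet
spaces whose separated quotients are all reflexive. This is the classical
meaning of ``totally reflexive''.
\end{remark}

\begin{lemma}\label{lem:stab}
Totally reflexive complexes of Fr\'echet spaces are stable under
quasi-isomorphisms, shifts, cones, direct summands, countable products of
complexes lying in a fixed range of degrees, and $P\hten\cdot$ for $P$ an
FN space.
\end{lemma}

\begin{proof}
Only the last assertion needs an argument. We first check that the natural
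morphism $P^*\hten E^*\to(P\hten E)^*$ is an isomorphism for any Fr\'echet
space $E$. The target is the inductive system of the spaces $B_k$ of
bounded bilinear forms on $P_k\times E_k$. We may assume that
$P_{k+1}\to P_k$ has a nuclear representation
$\sum_j\lambda_j\varphi_j\otimes p_j$. Then
$$
B_k\to P'_{k+1}\hten E'_k,\qquad
b\mapsto\sum_j\lambda_j\varphi_j\otimes b(p_j,\cdot),
$$
is inverse to the natural map up to transition morphisms, as required.

Now let $E$ be a totally reflexive complex, with $Q$ and $J$ as in
Lemma~\ref{lem:resol}. The derived internal dual of $E^*$ is the internal
dual of $Q$, that is, $\IB(J)$. Using (P3), adjunction and (P2), we get
$$
\RHom((P\hten E)^*,\C)\simeq\RHom(P^*\hten^LE^*,\C)
\simeq\RHom(P^*,\IB(J))\simeq P\hten J.
$$
The canonical morphism from $P\hten E$ is induced by $E\to J$, so it is a
quasi-isomorphism.
\end{proof}

\begin{proposition}\label{prp:ff}
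{\rm(a)} Let $E$ and $F$ be bounded complexes of systems, with $E$ totally
reflexive. Then, in the derived categories,
$$
\Hom(F,E)\xrightarrow{\ \sim\ }\Hom(E^*,F^*).
$$

{\rm(b)} The class $\cR$ is stable under shifts, cones, and countable direct
sums of objects whose cohomology lies in a fixed range of degrees.

{\rm(c)} A bounded complex $B$ of dual systems such that $B_\sigma\in\cR$
for all $\sigma$ is isomorphic in the derived category to $E^*$, for some
totally reflexive complex $E$ of systems.
\end{proposition}

\begin{proof}
(a) With the notation of Lemma~\ref{lem:resol}, $J$ is an injective
resolution of $E$ and $Q$ is a projective resolution of $E^*$. The two
groups are thus the groups of homotopy classes of morphisms $F\to J$ and
$Q\to F^*$. They are identified by \eqref{eq:adjsys}.

(b) By (a), the duals of totally reflexive complexes form a triangulated
subcategory, both for spaces and for systems. To treat direct sums, let $E$
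be a complex of Fr\'echet spaces with differentials $d^k$. If $E^*$ is
exact in degree $-k$, then $\ker d^k$ is the closure of the range of
$d^{k-1}$. If $E^*$ is exact in degree $1-k$, then the transpose of
$d^{k-1}$ has weakly closed range, so $d^{k-1}$ has closed range. Hence $E$
is exact in degree $k$ when both conditions hold. Truncating by means of
kernels, we see that objects of $\cR$ with cohomology in a fixed range are
duals of totally reflexive complexes lying in a fixed range. We conclude by
Lemma~\ref{lem:stab}.

(c) Let $B^{\leq p}\subset B$ be equal to $B_\sigma$ for $|\sigma|\leq p$
and to $0$ otherwise. This is a finite filtration, so it is enough to treat
the quotients $B^{\leq p}/B^{\leq p-1}$. Such a quotient has no non-zero
transition morphisms between distinct indices. It is merely a family of
objects of $\cR$ lying in a fixed range of degrees. By the proof of (b), it
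is the dual of a uniformly bounded family of totally reflexive complexes.
\end{proof}

\section{The solution complex of a Cartan module}

From now on, $\Sigma$ is the ordered set of Section~2. For $B\in\cE$ and
$U$ open, $B_U$ denotes the constant sheaf on $U$ extended by zero. For a
dual system $B$, let $\theta(B)$ be the \v Cech chain complex with
$$
\theta(B)^{-p}=\bigoplus_{\sigma\in\Sigma,\ |\sigma|=p+1}(B_\sigma)_{U_\sigma}.
$$
The functor $\theta$ is exact, and we extend it to complexes. In the other
direction, for $G\in D^b(\Shv(X;\IndBan))$, let
$$
\gamma(G)=(\RG_c(V_\sigma,G))_{\sigma\in\Sigma}.
$$
This object of the bounded derived category of dual systems is computed
from a bounded c-soft resolution of $G$.

\begin{lemma}\label{lem:thetagamma}
We have $\theta\circ\gamma\simeq\id$ on $D^b(\Shv(X;\IndBan))$.
\end{lemma}

\begin{proof}
Let $G$ be c-soft. Extension by zero followed by restriction defines
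morphisms $\Gamma_c(V_i,G)_{U_i}\to G$. They vanish for $i\in\Lambda'$,
since then $U_i\cap V_i=\emptyset$. So they give a functorial morphism of
complexes $\theta((\Gamma_c(V_\sigma,G))_\sigma)\to G$. To see that it is a
quasi-isomorphism, we may apply $h_I$ and assume that $G$ is an ordinary
sheaf.

The sheaves
$\cK^{-p}=\bigoplus_{\sigma\in\Sigma,\,|\sigma|=p+1}\C_{U_\sigma\times V_\sigma}$
form the quotient of the \v Cech resolution of $\C_{X\times X}$ by that of
$\C_{X\times X\setminus\Delta}$. Hence $\cK$ is a bounded resolution of
$\C_\Delta$. The stalk of our morphism at $x$ is
$$
\Gamma_c(X,\cK|_{\{x\}\times X}\otimes G)\to\Gamma_c(X,\C_{\{x\}}\otimes G).
$$
It is a quasi-isomorphism because all the sheaves involved are c-soft.
\end{proof}

Let $\cC^\bullet$ be the de Rham complex of smooth forms on $X$, without any
topology, and write $\cC_c^\bullet(W)=\Gamma_c(W,\cC^\bullet)$. The tensor
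product of a vector space with $B\in\cE$ is a direct sum of copies of $B$.

\begin{lemma}\label{lem:poincare}
Let $W$ be a Stein open set and $E$ a Fr\'echet space. Integration over $W$
gives quasi-isomorphisms
\begin{itemize}
\item[(a)] $\Omega^\bullet(W,E)[2n]\to\Hom_\C(\cC^\bullet_c(W),E)$;
\item[(b)] $\cC_c^\bullet(W)\otimes E^*\to(\Omega^\bullet(W,E)[2n])^*$.
\end{itemize}
\end{lemma}

\begin{proof}
The complex $\Omega_X^\bullet(W)$ computes $H^\bullet(W,\C)$. By Poincar\'e
duality, integration identifies its $p$-th cohomology with the algebraic
dual of $H^{2n-p}_c(W,\C)$. Let $\mathcal B_p$ be a basis of this last
space; it is countable. The resulting surjection from the closed $p$-forms
onto $\C^{\mathcal B_p}$ is continuous. So the differentials have closed
range, and the cohomology is $\C^{\mathcal B_p}$ as a Fr\'echet space. By
exactness, $\Omega^\bullet(W,E)$ is a strict complex with cohomology
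$E^{\mathcal B_p}$, and its dual has cohomology
$\bigoplus_{\mathcal B_p}E^*$. Both assertions follow.
\end{proof}

For a complex $B$ of dual systems, $\cC^\bullet\otimes\theta(B)$ is a c-soft
resolution of $\theta(B)$. Its sections with compact support in $V$ form
the total complex
$$
T_V(B)=\bigoplus_{\sigma\in\Sigma}\cC_c^\bullet(V\cap U_\sigma)\otimes B_\sigma[|\sigma|-1].
$$
Applying Lemma~\ref{lem:poincare}(b) to each term, we get, for every bounded
complex $E$ of systems, a quasi-isomorphism
\begin{equation}\label{eq:key}
T_V(E^*)\to\bigl(\DR(\psi E)(V)[2n]\bigr)^*.
\end{equation}
It is functorial in $E$ and in the Stein open set $V$.

\begin{definition}
For $\cM\in D^b_{\Fr}(\D^\infty_X)$, we set
$$
\rho(\cM)=(\DR(\cM)(V_\sigma))_{\sigma\in\Sigma}[2n]
\qquad\text{and}\qquad
\Sol(\cM)=\theta(\rho(\cM)^*).
$$
\end{definition}

Theorem~\ref{thm:dr} gives $\psi\circ\rho\simeq\id$.
Corollary~\ref{cor:ext} will show that $\Sol(\cM)$ is indeed the complex of
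continuous holomorphic solutions of $\cM$.

\begin{proposition}\label{prp:sol}
There are functorial isomorphisms
\begin{itemize}
\item[(a)] $\RG_c(V,\Sol(\cM))\simeq(\DR(\cM)(V)[2n])^*$ for $V$ Stein;
\item[(b)] $\gamma(\Sol(\cM))\simeq\rho(\cM)^*$;
\item[(c)] $\Sol(\psi E)\simeq\theta(E^*)$ for any bounded complex $E$ of
systems.
\end{itemize}
Moreover, $\Sol(\O_U^F)\simeq(F^*)_U$ for $U$ Stein and $F$ Fr\'echet, and
$\Sol$ does not depend, up to isomorphism, on the chosen covering.
\end{proposition}

\begin{proof}
Take $E=\rho(\cM)$ in \eqref{eq:key} and use $\psi\rho(\cM)\simeq\cM$. This
gives (a) by a chain of quasi-isomorphisms which is functorial in $V$, and
(b) follows. For general $E$, \eqref{eq:key} gives
$\gamma\theta(E^*)\simeq(\rho\psi E)^*$. Applying $\theta$ and
Lemma~\ref{lem:thetagamma}, we get (c). In the same way,
Lemma~\ref{lem:poincare}(b) gives $\gamma((F^*)_U)\simeq\rho(\O_U^F)^*$, and
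we apply $\theta$. Finally, if $\Sol'$ comes from another covering, the
proof of (b) still gives $\gamma\Sol'(\cM)\simeq\rho(\cM)^*$. Hence
$\Sol'\simeq\theta\gamma\Sol'\simeq\Sol$.
\end{proof}

\section{Reconstruction and equivalence theorems}

An $E$-valued holomorphic function may be composed with a linear form on
$E$. This defines a $\D_X^\infty$-linear morphism
$\O_U^E\to\shom((E^*)_U,\IB(\O_X))$. We deduce, for any
$\cM\in D^b_{\Fr}(\D_X^\infty)$, a morphism
$$
\beta_\cM:\cM\simeq\psi\rho(\cM)\to\shom(\Sol(\cM),\IB(\O_X))
\to\rhom(\Sol(\cM),\IB(\O_X))
$$
in $D^+(\Mod(\D_X^\infty))$.

\begin{theorem}\label{thm:rec}
For $\cM\in D^b_{\Fr}(\D^\infty_X)$, the following conditions are
equivalent:
\begin{itemize}
\item[(i)] $\beta_\cM:\cM\to\rhom(\Sol(\cM),\IB(\O_X))$ is an isomorphism;
\item[(ii)] $\cM(U)$ is totally reflexive for every Stein open set $U$;
\item[(iii)] $\DR(\cM)(V)$ is totally reflexive for every Stein open set
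$V$.
\end{itemize}
In particular, {\rm(i)} holds for every bounded complex of Cartan modules
whose spaces of sections are nuclear or Schwartz.
\end{theorem}

\begin{proof}
Set $E=\rho(\cM)$.

Assume (ii). Each complex $(\Omega_X^p\otimes_{\O_X}\cM)(V)$ is a direct
summand of some $\cM(V)^r$, so (iii) follows from Lemma~\ref{lem:stab}.
Assume (iii). The complex $\cM(U)$ is isomorphic to $\psi(E)(U)$ in the
derived category of Fr\'echet spaces. The latter has a finite filtration
whose quotients are shifts of the complexes
$\prod_{|\sigma|=p}\O_X(U\cap U_\sigma)\hten E_\sigma$. So (ii) follows from
the same lemma.

We now compute $\beta_\cM$. Choose $Q\to E^*$ and $J$ as in
Lemma~\ref{lem:resol}. Then $\theta(Q)$ is a resolution of $\Sol(\cM)$ whose
terms are countable sums of sheaves $l^1(I)_U$ with $U$ Stein. For $W$
Stein, (P1) gives
$$
\RHom(l^1(I)_U|_W,\IB(\O_W))\simeq\Hom(l^1(I),\IB(\O_X(W\cap U)))
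\simeq\O(W\cap U,l^\infty(I)).
$$
Thus the terms of $\theta(Q)$ are acyclic for $\shom(\cdot,\IB(\O_X))$, and
$$
\rhom(\Sol(\cM),\IB(\O_X))\simeq\shom(\theta(Q),\IB(\O_X))\simeq\psi(J).
$$
Under this isomorphism, $\beta_\cM$ is the morphism $\psi(E)\to\psi(J)$
induced by $E\to J$. If (iii) holds, $E\to J$ is a quasi-isomorphism, and we
get (i).

Conversely, assume (i). Fix a Stein open set $V$ and put
$N=\DR(\psi E)(V)[2n]$. By \eqref{eq:key}, the composite
$T_V(Q)\to T_V(E^*)\to N^*$ is a projective resolution of $N^*$. The
canonical morphism $N\to\RHom(N^*,\C)$ is therefore represented by
$$
N\to\DR(\psi J)(V)[2n]\to\Hom(T_V(Q),\C).
$$
The first arrow is a quasi-isomorphism by (i) and
Remark~\ref{rem:cartan}(1). The second is one by
Lemma~\ref{lem:poincare}(a), applied to the open sets $V\cap U_\sigma$ and
the spaces $J^j_\sigma$. So $N$ is totally reflexive. Since
$\psi(E)\simeq\cM$, this is (iii).

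The last assertion follows from Remark~\ref{rem:single} and
Lemma~\ref{lem:stab}.
\end{proof}

\begin{definition}
We denote by $D^b_{\tr}(\D_X^\infty)$ the full subcategory of
$D^b_{\Fr}(\D_X^\infty)$ formed by the complexes satisfying the conditions
of Theorem~\ref{thm:rec}. We denote by $D^b_{\tr}(X)$ the full subcategory
of $D^b(\Shv(X;\IndBan))$ formed by the complexes $G$ such that
$\RG_c(U,G)\in\cR$ for every open subset $U$ of $X$.
\end{definition}

\begin{lemma}\label{lem:localtr}
Let $G\in D^b(\Shv(X;\IndBan))$. Assume that each point has an open
neighborhood $W$ such that $\RG_c(V,G)\in\cR$ for all Stein open sets
$V\subset W$. Then $G\in D^b_{\tr}(X)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cover}, any open set $U$ has a countable covering of order
at most $d$ by such sets $V$. The \v Cech resolution of $\C_U$ shows that
$\RG_c(U,G)$ is obtained by finitely many cones from countable sums of
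objects $\RG_c(V,G)$, where $V$ runs over intersections of members of the
covering. These objects have uniformly bounded cohomology, so
Proposition~\ref{prp:ff}(b) applies.
\end{proof}

\begin{theorem}\label{thm:rh}
For $\cM\in D^b_{\tr}(\D^\infty_X)$ and any
$\cN\in D^b_{\Fr}(\D_X^\infty)$, we have
$$
\Hom(\cN,\cM)\xrightarrow{\ \sim\ }\Hom(\Sol(\cM),\Sol(\cN)).
$$
The solution functor induces an equivalence of triangulated categories
$$
\Sol:D^b_{\tr}(\D_X^\infty)^{\op}\xrightarrow{\ \sim\ }D^b_{\tr}(X).
$$
\end{theorem}

\begin{proof}
Let $f:\cN\to\cM$ satisfy $\Sol(f)=0$. Then $\rho(f)^*=0$ by
Proposition~\ref{prp:sol}(b), and $\rho(f)=0$ by
Proposition~\ref{prp:ff}(a). Since $\psi\rho\simeq\id$, we get $f=0$.

Let $u:\Sol(\cM)\to\Sol(\cN)$. By the same two propositions, $\gamma(u)$
corresponds to $v^*$ for some $v:\rho(\cN)\to\rho(\cM)$. By
Proposition~\ref{prp:sol}(c) and Lemma~\ref{lem:thetagamma}, we may identify
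$\Sol(\psi v)$ successively with $\theta(v^*)$, $\theta\gamma(u)$ and $u$,
through isomorphisms of sources and targets which do not depend on $u$. So
$\Sol$ is surjective on the morphisms from $\psi\rho(\cN)$ to
$\psi\rho(\cM)$. These objects are isomorphic to $\cN$ and $\cM$, and the
first assertion follows.

By Proposition~\ref{prp:sol}(a) and Lemma~\ref{lem:localtr}, $\Sol$ sends
$D^b_{\tr}(\D_X^\infty)$ to $D^b_{\tr}(X)$. Conversely, let
$G\in D^b_{\tr}(X)$. By Proposition~\ref{prp:ff}(c), $\gamma(G)\simeq E^*$
for a totally reflexive complex $E$ of systems. Then $\psi(E)$ belongs to
$D^b_{\tr}(\D_X^\infty)$ by Lemma~\ref{lem:stab}, and
$$
G\simeq\theta\gamma(G)\simeq\theta(E^*)\simeq\Sol(\psi E).
\qedhere
$$
\end{proof}

\begin{corollary}\label{cor:ext}
Let $\cN\in D^b_{\Fr}(\D^\infty_X)$, let $U$ be a Stein open set and let $E$
be a totally reflexive Fr\'echet space. Then
$$
\Hom(E^*,\RG(U,\Sol(\cN))[k])\simeq
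\Hom_{D^b_{\Fr}(\D_X^\infty)}(\cN,\O_U^E[k]).
$$
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:rh} to $\cM=\O_U^E[k]$, whose solution complex is
$(E^*)_U[-k]$.
\end{proof}

\begin{corollary}
A homeomorphism between complex manifolds $X$ and $Y$ induces an
equivalence $D^b_{\tr}(\D^\infty_X)\simeq D^b_{\tr}(\D^\infty_Y)$.
\end{corollary}

\begin{proof}
The definition of $D^b_{\tr}(X)$ involves only the topology of $X$.
\end{proof}

We now compare $\Sol$ with the functor $S$ of Prosmans and Schneiders.
Recall that a perfect complex is locally isomorphic to a complex, in a fixed
finite range of degrees, of direct summands of free modules of finite rank.

\begin{proposition}\label{prp:perfect}
There is a fully faithful functor
$$
\iota:D^b_{pf}(\Mod(\D^\infty_X))\to D^b_{\tr}(\D^\infty_X)
$$
such that $\Sol\circ\iota\simeq S$ and such that the complex of modules
underlying $\iota(\cM)$ is isomorphic to $\cM$. If $X$ is open in $\C^n$ and
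$L$ is a bounded complex of direct summands of free modules of finite rank,
then $\iota(L)$ is $L$ with its usual topology. The functor $\iota$ is not
essentially surjective.
\end{proposition}

\begin{proof}
Let $V$ be Stein. Passing to the limit in (P4) over an exhaustion of $V$,
and using the Oka--Weil theorem, we get
$$
\RG_c(V,\IB(\O_X))\simeq\Omega_X(V)^*[-n].
$$
This isomorphism comes from the Serre pairing. So it is functorial in $V$,
and the action of $\D_X^\infty$ on $\O_X$ corresponds to the transpose of its
right action on $\Omega_X$.

Let $X\subset\C^n$ and $L$ be as in the statement. Then $S(L)$ is a bounded
complex of direct summands of powers of $\IB(\O_X)$. Hence, functorially in
$V$,
\begin{equation}\label{eq:serre}
\RG_c(V,S(L))\simeq\bigl((\Omega_X\otimes_{\D_X^\infty}L)(V)[n]\bigr)^*.
\end{equation}
This is the dual of a complex of FN spaces, so it belongs to $\cR$. Moreover,
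$\DR(L)\to\Omega_X\otimes_{\D_X^\infty}L[-n]$ is a quasi-isomorphism of
complexes of Cartan sheaves. Indeed, for $L=\D_X^\infty$, passing to formal
adjoints turns $\DR(L)$ into the Koszul complex of the $\xi_i$ on
$A(\O_X)$. Therefore $\gamma S(L)\simeq\rho(L)^*$, and $S(L)\simeq\Sol(L)$ by
Lemma~\ref{lem:thetagamma}.

For general $X$ and perfect $\cM$, formula \eqref{eq:serre} applies locally.
So $S(\cM)$ belongs to $D^b_{\tr}(X)$ by Lemma~\ref{lem:localtr}. Define
$\iota$ by composing $S$ with a quasi-inverse of $\Sol$. It is fully
faithful by \cite[Theorem~7.3]{PS}. That theorem and Theorem~\ref{thm:rec}
identify both $\cM$ and the complex underlying $\iota(\cM)$ with
$\rhom(S(\cM),\IB(\O_X))$.

Finally, the Cartan module $\O_X^\N$ has nuclear sections, but its stalks
are not finitely generated. To see this, consider finitely many sections
$(f^j_k)_{k\in\N}$ defined near a closed polydisc centered at $x$, and let
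$c_k=1+\max_j\sup|f^j_k|$ on this polydisc. By Cauchy's inequalities, the
value at $x$ of any $\D^\infty_{X,x}$-linear combination of them is
$O(c_k)$. So the sequence of constant functions $(kc_k)_k$ is not such a
combination.
\end{proof}

\begin{remark}\label{rem:counter}
(1) By Theorem~\ref{thm:rec} and Lemma~\ref{lem:stab}, the reconstruction
formula holds for $\O(\cdot,E)$ if and only if $E$ is totally reflexive. It
fails for $E=c_0$. It also fails for a Fr\'echet--Montel space having $l^1$
as a quotient \cite[\S31.5]{Koe}, although such a space is reflexive.

(2) Neither of the two conditions defining a Cartan sheaf can be omitted.
Fix $x\in X$ and consider the exact sequence of $\D_X^\infty$-modules
$$
0\to(\O_X)_{X\setminus\{x\}}\to\O_X\to(\O_X)_{\{x\}}\to0.
$$
The first term is a sheaf of FN spaces with a continuous action, but it
does not satisfy Theorem~B. The last term satisfies Theorem~B, but its
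sections are not metrizable. Its de Rham complex is $\C_{\{x\}}$. By
\eqref{eq:psi}, this is also the de Rham complex of
$$
\Psi(\C_{\{x\}})\simeq\cH^n_{\{x\}}(\O_X)[n],
$$
which is not isomorphic to $(\O_X)_{\{x\}}$. Likewise,
$(\O_X)_{X\setminus\{x\}}$ has the same de Rham complex as
$\Psi(\C_{X\setminus\{x\}})$. The latter is the shifted cone of a morphism
$\O_X\to\cH^n_{\{x\}}(\O_X)[n]$, and so has a non-zero stalk at $x$.

These examples also disprove the formula of \cite{PS} for general modules
without topology. We have
$$
S((\O_X)_{\{x\}})\simeq\RG_{\{x\}}S(\O_X)\simeq\C_{\{x\}}[-2n],
$$
and applying $\rhom(\cdot,\IB(\O_X))$ gives $\cH^n_{\{x\}}(\O_X)[n]$.

(3) As Corollary~\ref{cor:ext} shows, $\Sol$ computes extensions in the
category of Cartan modules. Outside the perfect case, we make no claim about
the functor obtained by computing them among all modules with values in
$\IndBan$.
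\end{remark}

\section{A syzygy theorem for $\D^\infty$-modules}

The syzygies of a $\D_X^\infty$-module are not known in advance to be
finitely generated, so the theorem of \cite{PS} does not apply to them. When
the presentation is long enough, however, they are Cartan modules, and
Theorem~\ref{thm:rh} does apply.

\begin{lemma}\label{lem:dim}
Put $g=3n+2d$. Let $\cM$ and $\cN$ be Cartan modules, the sections of $\cN$
being nuclear. Then $\Hom(\cM,\cN[k])=0$ in $D^b_{\Fr}(\D_X^\infty)$ for
$k>g$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:rh}, this group is $\Hom(\Sol(\cN),\Sol(\cM)[k])$. By
construction, both solution complexes lie in degrees between $n-2d+1$ and
$2n$. The terms of $\Sol(\cN)$ are direct sums of sheaves $(P^*)_U$, with
$P$ an FN space. The functor $\RG(U,\cdot)$ has cohomological dimension at
most $2n$, and $P^*$ has projective dimension at most $1$ by (P3). So
$\RHom(P^*,\RG(U,\Sol(\cM)))$ vanishes in degrees $>4n+1$. A term of
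$\Sol(\cN)$ in degree $j$ therefore contributes nothing when $k+j>4n+1$, and
this holds for all $j\geq n-2d+1$ when $k>g$.
\end{proof}

\begin{theorem}\label{thm:syz}
There is an integer $m$, depending only on $n$, with the following
property. If a $\D_X^\infty$-module $\cM$ admits locally an exact sequence
$$
L_m\to\cdots\to L_1\to L_0\to\cM\to0
$$
with each $L_j$ free of finite rank, then $\cM$ is perfect.
\end{theorem}

\begin{proof}
Take $m=g+2n+2$. We may assume that $X$ is a polydisc and that the sequence
is defined on $X$. The $L_j$ are then Cartan modules, and the maps between
them are continuous, being given by matrices. For $1\leq j\leq m$, the kernel
$\cZ_j$ of $L_j\to L_{j-1}$ is thus a sheaf of FN spaces with a continuous
action. We have exact sequences
\begin{equation}\label{eq:syz}
0\to\cZ_{j+1}\to L_{j+1}\to\cZ_j\to0\qquad(1\leq j<m).
\end{equation}
For $U$ Stein, $k>0$ and $j\leq g+2$, they give
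$$
H^k(U,\cZ_j)\simeq H^{k+2n}(U,\cZ_{j+2n})=0.
$$
So $\cZ_1,\dots,\cZ_{g+2}$ are Cartan modules, and for $j\leq g+1$ the
sequence \eqref{eq:syz} yields a distinguished triangle in
$D^b_{\Fr}(\D_X^\infty)$.

For a bounded complex $\cN$ of Cartan modules, the homotopy classes of
morphisms $\D^\infty_X\to\cN$ form the group $H^0(\cN(X))$. This group
vanishes when $\cN$ is exact, so it is also the group of morphisms in the
derived category. Hence $\Hom(L_j,\cZ_{g+2}[k])=0$ for $k>0$. Shifting
dimensions and using Lemma~\ref{lem:dim}, we get
$$
\Hom(\cZ_{g+1},\cZ_{g+2}[1])\simeq\Hom(\cZ_1,\cZ_{g+2}[g+1])=0.
$$
So $L_{g+2}\to\cZ_{g+1}$ has a section in the derived category. Taking
$\cH^0$, we see that $\cZ_{g+1}$ is a direct summand of $L_{g+2}$. The
resolution
$$
0\to\cZ_{g+1}\to L_{g+1}\to\cdots\to L_0\to\cM\to0
$$
shows that $\cM$ is perfect.
\end{proof}

\begin{corollary}
Every pseudo-coherent object of $D^b(\Mod(\D_X^\infty))$ is perfect. In
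particular, the reconstruction formula of \cite{PS} holds for it.
\end{corollary}

\begin{proof}
Let $\cM$ have its cohomology in degrees between $a$ and $b$. By
pseudo-coherence, there is locally a bounded complex $L$ of free modules of
finite rank, in degrees $\leq b$, with a morphism $L\to\cM$ inducing
isomorphisms on $\cH^k$ for $k\geq a-m$. Then $\cM\simeq\tau^{\geq a}L$. The
only term of this truncation which need not be free is the cokernel of
$L^{a-1}\to L^a$. It has the presentation $L^{a-m}\to\cdots\to L^a$, so
Theorem~\ref{thm:syz} applies to it.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bur} C.~Burns, \emph{Derived complex analytic geometry via
bornological methods}, thesis, University of Oxford, 2025.

\bibitem{DFJP} W.~J. Davis, T.~Figiel, W.~B. Johnson and A.~Pe{\l}czy\'nski,
\emph{Factoring weakly compact operators}, J. Funct. Anal. \textbf{17}
(1974), 311--327.

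\bibitem{EP} J.~Eschmeier and M.~Putinar, \emph{Spectral decompositions and
analytic sheaves}, Oxford University Press, 1996.

\bibitem{God} R.~Godement, \emph{Topologie alg\'ebrique et th\'eorie des
faisceaux}, Hermann, Paris, 1958.

\bibitem{Gro} A.~Grothendieck, \emph{Produits tensoriels topologiques et
espaces nucl\'eaires}, Mem. Amer. Math. Soc. \textbf{16} (1955).

\bibitem{Ish} R.~Ishimura, \emph{Homomorphismes du faisceau des germes de
fonctions holomorphes dans lui-m\^eme et op\'erateurs diff\'erentiels}, Mem.
Fac. Sci. Kyushu Univ. Ser. A \textbf{32} (1978), 301--312.

\bibitem{Kas} M.~Kashiwara, \emph{The Riemann--Hilbert problem for holonomic
systems}, Publ. Res. Inst. Math. Sci. \textbf{20} (1984), 319--365.

\bibitem{Kau} L.~Kaup, \emph{Eine K\"unnethformel f\"ur Fr\'echetgarben},
Math. Z. \textbf{97} (1967), 158--168.

\bibitem{Kom} H.~Komatsu, \emph{Projective and injective limits of weakly
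compact sequences of locally convex spaces}, J. Math. Soc. Japan \textbf{19}
(1967), 366--383.

\bibitem{Koe} G.~K\"othe, \emph{Topological vector spaces I}, Springer, 1969.

\bibitem{Meb} Z.~Mebkhout, \emph{Une autre \'equivalence de cat\'egories},
Compositio Math. \textbf{51} (1984), 63--88.

\bibitem{Pal} V.~P. Palamodov, \emph{Homological methods in the theory of
locally convex spaces}, Russian Math. Surveys \textbf{26} (1971), no.~1,
1--64.

\bibitem{PS} F.~Prosmans and J.-P. Schneiders, \emph{A topological
reconstruction theorem for $\D^\infty$-modules}, Duke Math. J. \textbf{102}
(2000), 39--86; arXiv:math/9907012.

\bibitem{RR} J.-P. Ramis and G.~Ruget, \emph{R\'esidus et dualit\'e}, Invent.
Math. \textbf{26} (1974), 89--131.

\bibitem{SKK} M.~Sato, T.~Kawai and M.~Kashiwara, \emph{Microfunctions and
pseudo-differential equations}, Lecture Notes in Math. \textbf{287},
Springer, 1973, 265--529.

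\bibitem{Sch} J.-P. Schneiders, \emph{Quasi-abelian categories and sheaves},
M\'em. Soc. Math. France \textbf{76} (1999).

\bibitem{Sz1} P.~Scholze, \emph{Geometrization of the real local Langlands
correspondence}, lecture notes, 2024.

\bibitem{Sz2} P.~Scholze, \emph{Six-functor formalisms}, arXiv:2510.26269.

\bibitem{Soo} A.~Soor, \emph{D-cap modules are quasi-coherent sheaves on an
analytic stack}, arXiv:2511.07792.

\bibitem{Tay} J.~L. Taylor, \emph{A general framework for a multi-operator
functional calculus}, Adv. Math. \textbf{9} (1972), 183--252.

\bibitem{Val} M.~Valdivia, \emph{A characterization of totally reflexive
Fr\'echet spaces}, Math. Z. \textbf{200} (1989), 327--346.

\bibitem{Wen} J.~Wengenroth, \emph{Derived functors in functional analysis},
Lecture Notes in Math. \textbf{1810}, Springer, 2003.

\bibitem{Wie} F.~Wiersig, \emph{A fully faithful $p$-adic Riemann--Hilbert
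functor for coadmissible D-cap-modules}, arXiv:2506.12601.

\end{thebibliography}

\end{document}
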